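# The Query Complexity of Every Linear Cross-Entropy Score

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm with oracle access to a Haar-random state $|\psi\rangle\in\mathbb C^N$ outputs a basis label $z$ and receives the linear cross-entropy score $N\,\mathbb E|\langle z|\psi\rangle|^2$. Honest sampling scores about $2$, and the best possible score is about $\ln N$. Kretschmer (2021) proved that beating $2$ by a constant takes $\widetilde\Omega(N^{1/4})$ queries. Bhateja, Esmaili, and Mantri (2026) showed that fixed scores strictly between $2$ and $3$ take $\Theta(N^{1/3})$ queries.

We determine the rest of the trade-off, for both the canonical state preparation oracle and a Haar-random unitary. For each fixed integer $k\ge2$, every fixed score in $(k,k+1]$ takes $\Theta\big(N^{(2^{k-1}-1)/(2^k-1)}\big)$ queries. We also find the optimal dependence on the excess over an integer. For instance, score $2+\varepsilon$ takes $\Theta(1+(\varepsilon N)^{1/3})$ queries for all $0\le\varepsilon\le1$. For every integer score $2\le b\le\ln N$, we give a formula for the query complexity that is tight up to a factor $\mathrm{poly}(b)$. For growing $b$ it equals $N^{1/2+o(1)}e^{b/4}$, so a nearly maximal score takes $N^{3/4+o(1)}$ queries.

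## 1 Introduction

Random circuit sampling experiments [AAB+19] are judged by the linear cross-entropy benchmark, which rewards a device for returning strings that are likely under the ideal circuit. There is evidence that efficient classical algorithms cannot do much better than guessing [AG20]. Kretschmer [Kre21] studied how well a *quantum* algorithm can do when the circuit is a black box, and called a bound on this a quantum supremacy Tsirelson inequality. With $N=2^n$ for an $n$-qubit circuit, the task is the following.

**Problem 1 ($b$-XHOG).** Let $|\psi\rangle=\sum_{z=1}^N\psi_z|z\rangle$ be Haar-random. Given an oracle that prepares $|\psi\rangle$, output $z$ so that the *score* $N\,\mathbb E|\psi_z|^2$ is at least $b$. The expectation is over the oracle and the algorithm.

As in [Kre21], the oracle is either the canonical state preparation oracle $\mathcal O_\psi$ or a Haar-random unitary with first column $|\psi\rangle$. Inverse and controlled queries are allowed. Let $Q(b)$ be the least number of queries that solves $b$-XHOG.

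Guessing scores $1$, measuring $|\psi\rangle$ scores about $2$, and the heaviest label scores $\ln N+O(1)$. Kretschmer proved $Q(2+\varepsilon)=\Omega(\varepsilon^{5/4}N^{1/4}/\log N)$. He also gave an $O(N^{1/3})$-query algorithm with score $2+\Omega(1)$, and conjectured that it is optimal.

Bhateja, Esmaili, and Mantri [BEM26] proved this conjecture. They showed that $T$ queries to $\mathcal O_\psi$ score at most $2+O(T^{3/2}/\sqrt N+T^3/N)$, which gives $Q(2+\varepsilon)=\Omega(\varepsilon^{2/3}N^{1/3})$ for $\varepsilon\le 1$. Their bound for a Haar-random unitary has an additional error term. They also reached score $3-o(1)$ with $O(N^{1/3})$ queries, and left the best score beyond $N^{1/3}$ queries undetermined. To our knowledge, no lower bound with exponent above $1/3$ was known for any attainable score.

In this paper we determine the cost of scores across the range from $2$ to $\ln N$.

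### 1.1 Our Results

All results hold for both oracles and all sufficiently large $N$. Put
$$\alpha_k=\frac{2^{k-1}-1}{2^k-1},\qquad\text{so that}\qquad \alpha_1,\alpha_2,\alpha_3,\alpha_4,\ldots=0,\ \tfrac13,\ \tfrac37,\ \tfrac7{15},\ldots$$
Our first theorem settles bounded scores up to constant factors.

**Theorem 2.** *Fix an integer $k\ge1$. For all $0\le\varepsilon\le1$, where $\varepsilon$ may depend on $N$,*
$$Q(k+1+\varepsilon)=\Theta_k\!\left(N^{\alpha_k}+\varepsilon^{(1-\alpha_{k+1})/2}\,N^{\alpha_{k+1}}\right).$$

The case $k=1$ is the optimal form of the inequality of [Kre21, BEM26]:
$$Q(2+\varepsilon)=\Theta\big(1+(\varepsilon N)^{1/3}\big).$$
The other cases give a further Tsirelson inequality at every integer. For example, $Q(3)=\Theta(N^{1/3})$, while $Q(3.01)$ and $Q(4)$ are both $\Theta(N^{3/7})$.

Our second theorem allows the score to grow with $N$.

**Theorem 3.** *Let $2\le b\le\ln N$ be an integer, and let $k=\min\{b-1,\lfloor\log_2\log_bN\rfloor\}$. Then $Q(b)$ is within a factor $b^{O(1)}$ of*
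$$N^{\alpha_k}\left(\frac{k!\,e^b}{b^k}\right)^{1/4}.$$

The factor $b^{O(1)}$ is constant for constant $b$, and is always at most $\mathrm{polylog}(N)$. Inverting the two theorems shows that the trade-off changes character at $\sqrt N$ queries.

**Corollary 4.** *For fixed $a>0$, the best score with $N^a$ queries is as follows.*

| Exponent | Best score |
|---|---|
| $\alpha_k<a<\alpha_{k+1}$ | $k+1+o(1)$ |
| $a=1/2$ | $(1+o(1))\log_2\ln N$ |
| $1/2<a\le3/4$ | $(4a-2+o(1))\ln N$ |
| $a\ge3/4$ | $(1+o(1))\ln N$ |

### 1.2 Our Techniques

For the lower bounds, we replace the oracle by a Hamiltonian that is linear in $N$ independent complex Gaussians. We expand the algorithm's state in Hermite polynomials and count the coordinates in which it has degree at least $j$. These counts obey the recursion that Liu and Zhandry [LZ19] found for multicollisions in a random function. Degree $k$ in the output coordinate turns out to be worth a score of at most $k+1$, up to a small error. For large scores we track a second quantity, which controls an exponential moment of the output's weight.

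This is a Gaussian analogue of Zhandry's compressed oracle [Zha19], in the continuous-time setting of [FG98]. A bosonic purification of a different oracle appears in [BHNZ25]. Measuring progress for XHOG through orthogonal polynomials is an idea of [BEM26], who use a single measure based on Dirichlet polynomials. The exponent $3/4$ also occurs for $k$-distinctness [Bel12, Bel26, AKV26], but we use no result about that problem.

We give two algorithms. The first builds nested lists of candidates by amplitude amplification. It follows the multicollision algorithms of [HSTX19, LZ19], and extends the use of [BHT97] in [Kre21, BEM26]. An analysis with exponential clocks describes the posterior distribution of the weights exactly.

The second algorithm finds a nearly largest amplitude among $M$ candidates with roughly $M^{1/4}\sqrt N$ queries. Grover search over amplitude estimates would take $\sqrt{MN}$. We split the candidates into blocks, and give each block a state whose amplitudes are powers of the $\psi_z$. One query acts on all blocks together, so reflecting about the whole product state costs no more than reflecting about one factor. This step uses spectral gap amplification [SB13] and slowly varying sequences of states [AT03, WA08], with the setup-then-search structure of quantum walk algorithms [MNRS11, Bel12]. Nonlinear amplitude transformations were used for maximum finding in [RR23].

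Finally, the reduction between the two oracles in [Kre21] has error $O(T/\sqrt N)$, which is too large here. We modify it so that the simulation is exact.

## 2 Preliminaries

### 2.1 Notation

We allow any sufficiently large dimension $N$, and write $[N]=\{1,\dots,N\}$. Implied constants are absolute unless they carry a subscript. For real $1\le T\le N$, define
$$r=T^2/N,\qquad \tau_j=r\,(N/r)^{2^{-j}}\quad(j\ge0).$$
Then $\tau_0=N$, $\tau_1=T$, and for $j\ge1$,
$$\tau_j^2=r\tau_{j-1},\qquad \tau_{j-1}\ge\tau_j\ge r,\qquad T=N^{\alpha_j}\tau_j^{1-\alpha_j}.\tag{1}$$
We also have
$$2^{-j-1}\le\tfrac12-\alpha_j\le2^{-j},\qquad \alpha_{j+1}-\alpha_j\ge2^{-j-2}.\tag{2}$$
Write $\pi_k(b)=e^{-b}b^k/k!$. The expression in Theorem 3 is $N^{\alpha_k}\pi_k(b)^{-1/4}$. For $k\le b$ we have $e^{-b}\le\pi_k(b)\le1$.

### 2.2 Oracles and Gaussian Vectors

Let $|\bot\rangle$ be a fixed unit vector orthogonal to $\mathbb C^N$. The canonical oracle [ARU14, Kre21] is
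$$\mathcal O_\psi=I-(|\psi\rangle-|\bot\rangle)(\langle\psi|-\langle\bot|).$$
One query prepares $|\psi\rangle$, and two queries reflect about it. Operations that do not depend on the oracle are free, and query counts are worst-case. In lower bounds we fix the algorithm's internal randomness and defer its measurements.

Let $g_1,\dots,g_N$ be independent standard complex Gaussians. The *weights* $x_z=|g_z|^2$ are independent exponential variables of mean $1$. The vector $\psi=g/\|g\|$ is Haar-random and independent of $R=\|g\|^2$, which has mean $N$. Hence **the score of an algorithm with output $z$ equals $\mathbb E\,x_z$.**

### 2.3 Other Useful Facts

Write $\mathrm{Gamma}(a)$ for the law of a sum of $a$ independent exponentials of mean $1$. The following properties are standard.

**Fact 5.** *If $y\sim\mathrm{Gamma}(a)$, then $\mathbb E y^j=(a+j-1)!/(a-1)!$. For $u>0$ and $0<\xi\le1$,*
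$$\pi_{a-1}(u)\le\Pr[y>u]\le2^ae^{-u/2},\qquad \Pr[|y-a|>\xi a]\le2e^{-\xi^2a/8}.$$
*Also, $\mathbb E\max_zx_z=\sum_{i\le N}1/i$ lies between $\ln N+\frac12$ and $\ln N+1$.*

**Fact 6 (Amplitude amplification and estimation [BHMT02]).** *Let $Z$ be a known set with mass $\sum_{z\in Z}|\psi_z|^2=\sin^2\vartheta$. Running $\ell$ amplification steps and measuring costs $O(\ell+1)$ queries. The outcome lies in $Z$ with probability $\sin^2((2\ell+1)\vartheta)$, and conditioned on this, it is distributed in proportion to $|\psi_z|^2$. Any one $|\psi_z|$ can be estimated to additive error $\gamma$, with failure probability $\xi$, using $O(\gamma^{-1}\log(1/\xi))$ queries.*

**Fact 7 (Fixed-point amplification [YLC14]).** *Let $\Pi$ be a projector and $\chi$ a state with $\|\Pi\chi\|\ge\gamma$. One copy of $\chi$ can be converted into $\Pi\chi/\|\Pi\chi\|$, up to a phase and error $\xi$, using $O(\gamma^{-1}\log(1/\xi))$ controlled reflections about $\chi$ and about the range of $\Pi$.*

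A unitary $V$ *block-encodes* $L$ if $L=\Pi'V\Pi$ for known projectors $\Pi,\Pi'$. We view $L$ as a map between their ranges.

**Fact 8 (Singular value transformation [GSLW19]).** *Known contractions can be block-encoded without queries. The product, and half the difference, of two block-encoded maps can be block-encoded with one controlled use of each. If all nonzero singular values of a block-encoded map $L$ are at least $\gamma$, then the controlled reflection about $\ker L$ can be implemented to error $\xi$ with $O(\gamma^{-1}\log(1/\xi))$ uses of the encoding and its inverse.*

## 3 Canonical State Preparation Oracles: Lower Bounds

The amplitudes of $\psi$ are dependent, so our first step is to pass to the independent variables $g_z$. Add a basis state $|\star\rangle$ to the query register and define
$$H_g=\frac1{\sqrt N}\sum_{z\in[N]}\big(g_z|z\rangle\langle\star|+\bar g_z|\star\rangle\langle z|\big).$$
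A *pulse algorithm* starts in a fixed state, alternates fixed unitaries with evolution under $H_g$, and measures an output $z$. Its *duration* is the total evolution time, and its score is $\mathbb E\,x_z$.

**Lemma 9.** *If an algorithm scores $b$ with $T$ queries to $\mathcal O_\psi$, then some pulse algorithm of duration $3\pi T$ scores at least $b-O(T/N)$.*

*Proof.* We use Grover's phase-$\pi/3$ sequence [Gro05]. Let $\nu=\|g\|/\sqrt N$, $\hat g=g/\|g\|$, and $c=\cos(\pi\nu/2)$. The pulse $V=e^{-i\pi H_g/2}$ satisfies
$$V|\star\rangle=c|\star\rangle-i\sin(\pi\nu/2)|\hat g\rangle.$$
Conjugating $V$ by a sign flip on $|\star\rangle$ gives $V^\dagger$.

Put $\omega=e^{i\pi/3}$. Let $S$ multiply $|\star\rangle$ by $\omega$, and let $S'$ multiply $\mathbb C^N$ by $\omega$. The unitary $W=VSV^\dagger S'V$ fixes $|\bot\rangle$ and preserves the span of $|\star\rangle$ and $|\hat g\rangle$. Since $\omega^2-\omega=-1$,
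$$\langle\star|W|\star\rangle=c\big[1+(\omega-1)(c^2+\omega(1-c^2))\big]=\omega c^3.$$
Thus $W|\star\rangle$ is within $2|c|^3$ of $|\psi\rangle:=e^{i\varphi(\nu)}|\hat g\rangle$, for a phase depending only on $\nu$. This $\psi$ is Haar-random and independent of $\nu$. So the given algorithm, run on $\mathcal O_\psi$, has $\mathbb E\,x_z=b$.

Conjugating the reflection about $(|\star\rangle-|\bot\rangle)/\sqrt2$ by $W$ implements $\mathcal O_\psi$ in time $3\pi$, with error $O(|\nu-1|^3)$. For a controlled query, we control only the middle reflection. The score changes by at most
$$O(T)\,\mathbb E\big[|\nu-1|^3\max_zx_z\big]=O(T/N).$$
Here we used Cauchy–Schwarz, with $\mathbb E|\nu-1|^6\le\mathbb E|\nu^2-1|^6=O(N^{-3})$ and $\mathbb E\max_zx_z^2\le2N$. ∎

Next we define the progress measures. Let $\mathcal G$ be the space of square-integrable functions of one complex Gaussian $g$. The complex Hermite polynomials [Itô52] give an orthonormal basis $|p,p'\rangle$ of $\mathcal G$, indexed by $p,p'\ge0$, with three properties.

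- $|p,0\rangle=g^p/\sqrt{p!}$.
- Rotating $g$ by $e^{i\vartheta}$ multiplies $|p,p'\rangle$ by $e^{i(p-p')\vartheta}$.
- Multiplication by $g$ is $A^\dagger+B$, where $A|p,p'\rangle=\sqrt p\,|p-1,p'\rangle$ and $B|p,p'\rangle=\sqrt{p'}\,|p,p'-1\rangle$.

Call $p+p'$ the *degree*. Let $\Pi^j$ and $\Pi^{\ge j}$ project onto degree $j$ and degree at least $j$. Let $\Xi$ project onto $p'\ge1$.

As a function of $(g_1,\dots,g_N)$, the state of a pulse algorithm is a unit vector $\Psi$ in the tensor product of its workspace with $\mathcal G^{\otimes N}$. Initially every copy of $\mathcal G$ is in the state $|0,0\rangle$. Write $\Psi_z$ and $\Psi_\star$ for the components of $\Psi$ along the basis of the query register. For an operator $F$ on $\mathcal G$, let $F_z$ denote $F$ acting on the $z$th copy.

Suppose $F$ is bounded and self-adjoint, and $[g,F]$ is bounded. The fixed unitaries preserve $\sum_z\langle\Psi,F_z\Psi\rangle$. During a pulse, $F_z$ commutes with $g_y$ for $y\ne z$, so the Schrödinger equation gives
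$$\frac{d}{dt}\sum_z\langle\Psi,F_z\Psi\rangle\le\frac2{\sqrt N}\sum_z\big|\langle\Psi_z,[g,F]_z\Psi_\star\rangle\big|.\tag{3}$$
The unboundedness of $g$ causes no difficulty. The state has norm $1$ for each value of the Gaussians, so it lies in the domain of every $g_y$. Commutators may be computed on polynomials, which are dense in that domain in its graph norm.

Define
$$e_j=\sum_z\|\Pi^j_z\Psi\|^2,\qquad m_j=\sum_{i\ge j}e_i,\qquad d=\sum_z\|\Xi_z\Psi\|^2.$$
Let $\bar m_j$ be the supremum of $m_j$ over the run, so that $\bar m_0=N$. One can think of $m_j$ as the number of labels that the algorithm has seen at least $j$ times.

**Lemma 10.** *Throughout a pulse algorithm of duration $3\pi T$, for every $j\ge1$:*

(a) $m_j=O(j\tau_j)$;

(b) $\sum_{i\ge j}m_i=O(jr\,\bar m_{j-1})$;

(c) $d=O(r)$.

*Proof.* We have $[g,\Pi^{\ge j}]=B\Pi^j-A^\dagger\Pi^{j-1}$, and both terms have norm at most $\sqrt j$. By (3),
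$$m_j'\le2\sqrt{\frac jN}\sum_z\Big(\|\Pi_z^{j-1}\Psi_z\|\,\|\Pi_z^j\Psi_\star\|+\|\Pi_z^j\Psi_z\|\,\|\Pi_z^{j-1}\Psi_\star\|\Big).\tag{4}$$
Since $\sum_z\|\Psi_z\|^2\le1$, Cauchy–Schwarz gives $m_j'\le4\sqrt{jm_{j-1}/N}$. Hence $\bar m_j\le\sqrt{j\theta\,\bar m_{j-1}}$, where $\theta=144\pi^2r$. By induction, $\bar m_j\le(j\theta)^{1-2^{-j}}N^{2^{-j}}$. This proves (a).

Cauchy–Schwarz in (4) also gives $m_i'\le4\sqrt{ie_ie_{i-1}/N}$. Let $X=\sum_{i=j}^Im_i$ for a finite $I$. Because $i\le j(i-j+1)$ for $i\ge j$, we have $\sum_{i=j}^Iie_i\le jX$. Therefore
$$X'\le4\sqrt{jX\,\bar m_{j-1}/N}.$$
A nonnegative function with $f(0)=0$ and $f'\le2c\sqrt f$ satisfies $f(t)\le c^2t^2$. Applying this and letting $I\to\infty$ proves (b).

Finally, $[g,\Xi]=\sum_p|p,0\rangle\langle p,1|$. So (3) gives
$$d'\le\frac2{\sqrt N}\sum_z\|\Psi_z\|\,\|\Xi_z\Psi_\star\|\le2\sqrt{d/N},$$
which proves (c). ∎

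We can now bound the excess of the score over any integer. Multiplication by $|g|^2$ connects degrees that differ by two, and the main point is to control these cross terms without losing a square root.

**Theorem 11.** *For every integer $k\ge1$, an algorithm making $1\le T\le N$ queries to $\mathcal O_\psi$ scores at most*
$$k+1+O\big(k^3(\tau_{k+1}^2+r)\big).$$

*Proof.* Put $\eta=\tau_{k+1}^2+r=r(\tau_k+1)$. Since $T/N\le\eta$, it suffices to bound the score of the pulse algorithm from Lemma 9. Let $\Phi_z$ be the component of its final state with output $z$, and set
$$w_j=\sum_z\|\Pi_z^j\Phi_z\|^2,\qquad v_j=\sum_z\|\Xi_z\Pi_z^j\Phi_z\|^2.$$
Then $\sum_jw_j=1$ and $v_j\le w_j\le e_j$. Lemma 10 gives
$$\sum_jv_j=O(\eta),\qquad \sum_{j>k}jw_j\le(k+1)\sum_{j>k}m_j=O(k^3\eta).$$
It also gives $\bar m_{k+1}=O(k^2\eta)$, and so $w_{k+2}=O(kr\,\bar m_{k+1})=O(k^3\eta^2)$.

Now expand
$$|g|^2=(A^\dagger A+B^\dagger B+1)+AB+(AB)^\dagger.$$
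The first term equals $j+1$ on degree $j$. The operator $AB=AB\,\Xi$ maps degree $j+2$ to degree $j$, with norm at most $(j+2)/2$. Hence
$$\mathbb E\,x_z-(k+1)\le\sum_{j\ge0}\Big[(j-k)w_j+(j+2)\sqrt{w_jv_{j+2}}\Big].$$
We bound the summands in three groups.

- For $j<k$, completing the square bounds the summand by $(j+2)^2v_{j+2}/4$. These terms total $O(k^2\eta)$.
- For $j=k$, the summand is at most $(k+2)\sqrt{w_{k+2}}=O(k^3\eta)$.
- For $j>k$, use $2\sqrt{w_jv_{j+2}}\le w_j+w_{j+2}$. These terms total $O(\sum_{j>k}jw_j)=O(k^3\eta)$. ∎

Theorem 11 cannot prove lower bounds above $\sqrt N$. To go further, we separate out the span of $1,g,\dots,g^{k-1}$, on which large weights are unlikely. We then bound how fast an algorithm can build up large weights outside this span.

**Theorem 12.** *Suppose an algorithm making $1\le T\le N$ queries to $\mathcal O_\psi$ scores at least $b-1$. Then for every integer $1\le k\le b$,*
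$$1/\pi_k(b)=O\big(b^4(1+\tau_k^2)\big).$$

*Proof.* By Lemma 9, there is a pulse algorithm of duration $3\pi T$ with score at least $b-O(1)$. Fix $0\le s<1$. Let $\phi$ be multiplication by $\min\{e^{s|g|^2/2},L\}$, for a finite cutoff $L$. Let $P=I-\sum_{p<k}|p,0\rangle\langle p,0|$. Then
$$\Gamma:=[g,P]=\sum_{p<k}|p,0\rangle\langle p,1|-\sqrt k\,|k,0\rangle\langle k-1,0|.$$

Direct integration gives $\|\phi|p,0\rangle\|^2\le(1-s)^{-p-1}$. Also,
$$|p,1\rangle=\bar g|p,0\rangle-\sqrt p\,|p-1,0\rangle,\qquad \|\phi\bar g|p,0\rangle\|=\sqrt{p+1}\,\|\phi|p+1,0\rangle\|.$$
So every basis vector $u$ appearing in $\Gamma$ satisfies
$$\|\phi u\|^2\le D:=4k(1-s)^{-k-1}.$$
Since $\phi$ is rotation invariant, basis vectors with different values of $p-p'$ remain orthogonal after multiplication by $\phi$. It follows that for every $u\in\mathcal G$,
$$\begin{aligned}
\|\phi(I-P)u\|^2&\le D\|u\|^2,\\
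\|\phi\Gamma^\dagger u\|^2&\le kD\|u\|^2,\\
\|\phi\Gamma u\|^2&\le D\big(\|\Xi u\|^2+k\|\Pi^{k-1}u\|^2\big).
\end{aligned}$$

Consider $\Lambda=\sum_z\|(\phi P)_z\Psi\|^2$, which starts at $0$. We apply (3) to $F=P\phi^2P$, for which $[g,F]=\Gamma\phi^2P+P\phi^2\Gamma$. This gives
$$\begin{aligned}
\Lambda'&\le\frac2{\sqrt N}\sum_z\Big(\|(\phi\Gamma^\dagger)_z\Psi_z\|\,\|(\phi P)_z\Psi_\star\|+\|(\phi P)_z\Psi_z\|\,\|(\phi\Gamma)_z\Psi_\star\|\Big)\\
&\le2\sqrt{\frac{D\Lambda}N}\left(\sqrt k+\sqrt{d+km_{k-1}}\right).
\end{aligned}$$
By Lemma 10 and (1), the final value satisfies
$$\Lambda=O\big(k^2Dr(1+r+\tau_{k-1})\big)=O\big(k^2D(1+\tau_k^2)\big).$$

With $\Phi_z$ as in the previous proof, $\sum_z\|\phi_z\Phi_z\|^2\le2D+2\Lambda$. Letting $L\to\infty$ yields
$$\mathbb E\,e^{sx_z}=O\big(k^3(1-s)^{-k-1}(1+\tau_k^2)\big).$$
By Jensen's inequality, the left side is $\Omega(e^{sb})$. Take $s=1-k/b$ and use $k!\le ek(k/e)^k$. Then
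$$1/\pi_k(b)\le eb\cdot e^{b-k}(k/b)^{k+1}=O\big(bk^3(1+\tau_k^2)\big).\qquad∎$$

## 4 Canonical State Preparation Oracles: Algorithms

### 4.1 Nested Lists

The first algorithm repeatedly samples a shorter list from its current list. Each round biases the weights of the surviving labels by one more factor of $x_z$. After $k$ rounds, they are close to $\mathrm{Gamma}(k+1)$ variables.

**Lemma 13.** *There is a constant $c_0>0$ such that the following holds. Let $k\ge1$, and suppose that $\tau_k\ge1$ and $\delta:=r/\tau_k\le\min\{c_0,1/r\}$. On a common probability space with $g$, there are a set $Z_k$ of size $\lceil\tau_k\rceil$, variables $\beta\ge1$ and $(y_z)_{z\in Z_k}$, and a run of an $O(kT)$-query algorithm, such that:*

(a) *conditioned on $Z_k$ and $\beta$, the $y_z$ are independent $\mathrm{Gamma}(k+1)$ variables;*

(b) *$y_z/\beta\le x_z\le y_z$ for all $z\in Z_k$, and $\mathbb E\beta=1+O(\delta)$;*

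(c) *the algorithm aborts with probability $O(\delta^4)$, and otherwise outputs $Z_k$.*

*Proof.* Put $t_j=\lceil\tau_j\rceil$ and $\delta_j=\tau_j/\tau_{j-1}=r/\tau_j=\delta^{2^{k-j}}$. For $1\le j\le k$, the hypotheses give $1\le\tau_j\le\delta_j^{-2}$. Hence
$$t_j\le2\delta_jt_{j-1},\qquad t_j\le2\delta_j^{-2},\qquad \delta_j^{-1}\le t_{j-1}\le2\delta_j^{-3}.$$

*The ideal process.* Let $Z_0=[N]$. In round $j$, form $Z_j$ by drawing $t_j$ labels from $Z_{j-1}$ without replacement, with probabilities proportional to $x_z$. Equivalently, give each $z\in Z_{j-1}$ an exponential clock $u_{z,j}$ of rate $x_z$, and keep the $t_j$ labels with the smallest clocks. Let $\sigma_j$ be the largest clock kept, and put $\beta_j=1+\sigma_1+\dots+\sigma_j$.

Each clock contributes a factor $x_ze^{-x_zu_{z,j}}$ to the likelihood. So, given all clocks in rounds $1,\dots,j$, the weights on $Z_j$ are independent, with densities proportional to $x^je^{-\beta_{z,j}x}$, where
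$$\beta_{z,j}=1+\sum_{i\le j}u_{z,i}\le\beta_j.$$
Under this conditioning, the variables $y_{z,j}=\beta_{z,j}x_z$ are independent $\mathrm{Gamma}(j+1)$. Take $y_z=y_{z,k}$ and $\beta=\beta_k$. This proves (a) and the first part of (b).

Given the clocks of earlier rounds, those of round $j$ are independent, and
$$\Pr[u_{z,j}>u]=(1+u/\beta_{z,j-1})^{-j}\le(1+u/\beta_{j-1})^{-1}.\tag{5}$$
They are therefore stochastically dominated by independent copies of $\beta_{j-1}V/(1-V)$, with $V$ uniform on $[0,1]$. The $t$th smallest of $m$ uniform variables has law $\mathrm{Beta}(t,m-t+1)$, under which $V/(1-V)$ has mean $t/(m-t)$. Thus
$$\mathbb E\beta_j\le\frac{\mathbb E\beta_{j-1}}{1-t_j/t_{j-1}}.$$
Since $\sum_j\delta_j\le2\delta$, this finishes (b).

*The implementation.* Consider the following events for each $j\le k$:

1. $\sigma_j\le\delta_j^{1/2}$;
2. $\sum_{z\in Z_{j-1}}y_{z,j-1}$ is within a factor $1\pm\delta_j^{1/3}$ of $jt_{j-1}$;
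3. $y_{z,j-1}\le j\delta_j^{-1/2}$ for all $z\in Z_{j-1}$.

If event 1 held in all earlier rounds, then $\beta_{j-1}\le2$. By (5), the expected number of clocks below $\delta_j^{1/2}$ is then at least $t_{j-1}\delta_j^{1/2}/3\ge t_j\delta_j^{-1/2}/6$. So a Chernoff bound shows that event 1 fails with probability $O(\delta_j^4)$. Fact 5 gives the same bound for events 2 and 3. Hence all these events hold except with probability $O(\delta^4)$.

Suppose they do. Then $\beta_{j-1}=1+O(\delta_j^{1/2})$, and event 2 for $j=1$ gives $R=(1\pm\delta_1^{1/3})N$. Each draw in round $j$ is made from $Z_{j-1}$ with fewer than $t_j$ labels removed. By events 2 and 3, the mass of this remaining set under $\psi$ is
$$\big(1+O(\delta_j^{1/3})\big)\,p_j,\qquad\text{where } p_j=jt_{j-1}/N.$$
Here $p_1=1$, while $p_j\le2j\delta_1\cdots\delta_{j-1}=O(\delta_j)$ for $j\ge2$. In either case, $\lfloor\pi/(4\sqrt{p_j})\rfloor$ amplification steps land in the remaining set except with probability $O(\delta_j^{1/3})$.

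The algorithm makes up to $18$ such attempts per draw, and aborts if all fail. By Fact 6, a successful attempt has exactly the ideal distribution, so we can couple the algorithm to the ideal process. The abort probability is $O(\delta^4)+\sum_jO(t_j\delta_j^6)=O(\delta^4)$. Round $j$ costs $O(t_j\sqrt{N/t_{j-1}})=O(T)$ queries, by (1). ∎

A uniform element of $Z_k$ scores $k+1-O(k\delta)$. One more round, even if it rarely succeeds, gains more than this deficit.

**Theorem 14.** *There are constants $C,c>0$ such that if $k\ge1$, $\tau_k\ge Ck^2$, and $\tau_{k+1}\le1$, then $O(kT)$ queries to $\mathcal O_\psi$ suffice to score $k+1+c\,\tau_{k+1}^2$.*

*Proof.* Here $r\le1$ and $\delta=\tau_{k+1}^2/\tau_k^2$, so Lemma 13 applies when $C$ is large. Produce $Z_k$, run $\ell=\lfloor T/(10\sqrt{k+1})\rfloor$ amplification steps toward it, and measure. If the outcome lies in $Z_k$, output it. Otherwise output a uniform element of $Z_k$. After an abort, output anything.

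Given $g$ and $Z_k$, and no abort, the expected weight of the output is $\bar x+\rho(\tilde x-\bar x)$. Here $\rho$ is the probability of landing in $Z_k$, and
$$\bar x=\frac1{|Z_k|}\sum_{z\in Z_k}x_z,\qquad \tilde x=\frac{\sum_{z\in Z_k}x_z^2}{\sum_{z\in Z_k}x_z}\ge\bar x.$$
Lemma 13 gives $\mathbb E\bar x\ge(k+1)\,\mathbb E[1/\beta]\ge k+1-O(k\delta)$. By Cauchy–Schwarz, aborts reduce this contribution by $O(k\delta^2)$.

Let $\zeta=1/(100k)$. By the Markov and Chebyshev inequalities, for large $C$ the following hold together with probability at least $1/2$:

- there is no abort, and $\beta\le1+\zeta$;
- $R$ and the averages of $y_z$ and $y_z^2$ over $Z_k$ are each within a factor $1\pm\zeta$ of their means.

On this event,
$$\tilde x-\bar x\ge(k+2)(1-4\zeta)-(k+1)(1+\zeta)\ge\tfrac12.$$
Moreover, the mass $\sin^2\vartheta$ of $Z_k$ is between $\frac12$ and $4$ times $(k+1)\tau_k/N$. Since $T\ge\tau_k\ge Ck^2$, it follows that
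$$\tau_{k+1}/15\le(2\ell+1)\sin\vartheta\le\tau_{k+1}/2.$$
So $\rho=\Omega(\tau_{k+1}^2)$ by Fact 6. The score is therefore at least
$$k+1+\Omega(\tau_{k+1}^2)-O(k\tau_{k+1}^2/\tau_k^2),$$
which proves the theorem for large $C$. ∎

### 4.2 Finding a Heavy Amplitude

The next lemma applies to a fixed state $\psi$. Its simplest case is $J=0$, where it searches $r^2$ candidates for roughly the cost of $\sqrt r$ amplitude estimations. Larger $J$ exploits the decay of the first few moments of the amplitudes, which we need in order to match Theorem 12.

**Lemma 15.** *Let $b$ be a sufficiently large integer and $K=b^4$. Let $J\ge0$ be an integer, and let $r,q>0$ satisfy*
$$b^{2^{J+2}}\le r\le\min\{e^b,q^{-2/3}\}.$$
*Given $Z\subseteq[N]$, there is an algorithm making $b^{O(1)}\sqrt{r/q}$ queries to $\mathcal O_\psi$ with the following guarantee. Suppose the numbers $h_z=\psi_z/\sqrt q$ satisfy*
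$$1-\frac1K\le\max_{z\in Z}|h_z|^2\le1,\qquad \sum_{z\in Z}|h_z|^{2j}\le r^2b^{J-j}\quad(0\le j\le J).\tag{6}$$
*Then with probability at least $1/2$, it outputs $z\in Z$ with $|h_z|^2\ge1-b^{-2}$.*

*Proof.* *Parameters.* Define $s_j>0$ by $s_j^2=b^{1-2^{J-j}}$ for $0\le j\le J$, and $s_j=1$ for $J<j\le K$. This sequence is nondecreasing, and $s_0^{-2}\le r^{1/4}/b$. Set
$$\ell=\lceil rs_1^2\cdots s_K^2\rceil,\qquad w_j=s_1^2\cdots s_j^2/\ell.$$
For $j\le J$ we have $\prod_{i>j}s_i^2=b^{J-j}s_j^2$. In particular, $rs_1^2\cdots s_K^2\ge1$. The sums in (6) are nonincreasing in $j$, including beyond $J$. Therefore
$$\frac1{2r}\le w_K\le\frac1r,\qquad w_j\sum_{z\in Z}|h_z|^{2j}\le\frac r{s_j^2}\quad(0\le j\le K).\tag{7}$$

Partition $Z$ into $m=\lceil|Z|/\ell\rceil$ blocks of size $\ell$, padding the last with dummy labels of amplitude $0$. The case $j=0$ of (7) gives $m\le r^{5/4}$. Hence for all $j$,
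$$mq/s_j^2\le r^{3/2}q\le1.\tag{8}$$

*A path of product states.* Block $i$ has a register with basis $|z,a\rangle$, where $z$ is in the block and $0\le a\le K$. Let $u_i=\ell^{-1/2}\sum_z|z,0\rangle$. For a stage $1\le j\le K$ and a parameter $0\le\lambda\le1$, define
$$\Sigma=\sum_{a=1}^{j-1}s_a|a\rangle\langle a-1|+\lambda s_j|j\rangle\langle j-1|.$$
On register $i$, put
$$G_i=\mathrm{diag}(h_z)\otimes\Sigma,\qquad v_i=(I-G_i)^{-1}u_i.$$
We have $\|G_i\|\le\|\Sigma\|\le s_j\le1$ and $G_i^{K+1}=0$, so $\|(I-G_i)^{-1}\|\le K+1$.

The coefficient of $|z,a\rangle$ in $v_i$ is $\sqrt{w_a}\,h_z^a$ for $a<j$. It is $\lambda\sqrt{w_j}\,h_z^j$ for $a=j$, and zero for $a>j$. In particular, $1\le\|v_i\|^2\le K+1$. Let
$$\chi_{j,\lambda}=\bigotimes_{i=1}^m\frac{v_i}{\|v_i\|}.$$
The state $\chi_{1,0}$ is known, and $\chi_{j,1}=\chi_{j+1,0}$.

*Reflecting about $\chi_{j,\lambda}$.* Since $u_i^\dagger G_i=0$,
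$$L_i:=(I-u_iu_i^\dagger)-G_i=(I-u_iu_i^\dagger)(I-G_i).$$
The kernel of $L_i$ is spanned by $v_i$. For any vector $f$, the vector $(I-G_i)^{-1}L_if$ differs from $f$ by a multiple of $v_i$. So $f\perp v_i$ implies $\|f\|\le(K+1)\|L_if\|$.

Let each $L_i$ act on its own register, and define
$$L=\frac{\sqrt q}{2s_j}\sum_{i=1}^m|i\rangle\otimes L_i,\qquad\text{so that}\qquad L^\dagger L=\frac q{4s_j^2}\sum_iL_i^\dagger L_i.$$
The terms of the last sum commute. Thus $\ker L$ is spanned by $\chi_{j,\lambda}$, and every nonzero singular value of $L$ is at least $\sqrt q/(2s_j(K+1))$.

We claim that $L$ can be block-encoded with one controlled query. It is half the difference of two maps. The first is
$$\frac{\sqrt q}{s_j}\sum_i|i\rangle\otimes(I-u_iu_i^\dagger),$$
which is known, and is a contraction by (8). The second is $\frac{\sqrt q}{s_j}\sum_i|i\rangle\otimes G_i$. It consists of the map
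$$|z_1,a_1,\dots,z_m,a_m\rangle\longmapsto\sum_i\psi_{z_i}|i\rangle\,|z_1,a_1,\dots,z_m,a_m\rangle,\tag{9}$$
followed by the known contraction $\Sigma/s_j$ on register $i$, controlled on $i$.

To block-encode (9), prepare $|\psi\rangle$ in a fresh register whose basis includes the dummy labels. The labels $z_1,\dots,z_m$ are distinct, because the blocks are disjoint. Controlled on them, we can therefore permute the fresh register so that each $z_i$ goes to $i$. Projecting that register onto $[m]$ gives (9), which proves the claim.

By Fact 8, a controlled reflection about $\chi_{j,\lambda}$, with error $e^{-b^2}$, costs $b^{O(1)}s_j/\sqrt q$ queries.

*Following the path.* In stage $j$, increase $\lambda$ from $0$ to $1$ in $\lceil\sqrt r/s_j\rceil$ equal steps. By (7), the vectors $v_i,v_i'$ at consecutive values satisfy $\sum_i\|v_i-v_i'\|^2\le1$. Normalizing vectors of norm at least $1$ does not increase their distance. Consecutive product states thus have overlap at least
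$$\prod_i\big(1-\tfrac12\|v_i-v_i'\|^2\big)\ge\tfrac12.$$
Fact 7 converts each state into the next, with error $e^{-b^2}$, using $O(b^2)$ reflections. Each stage costs $b^{O(1)}\sqrt{r/q}$ queries, and $K$ stages produce $\chi_{K,1}$.

*Searching.* If $\chi_{K,1}$ is measured, then for $z$ in block $i$, the pair $(z,K)$ appears with probability $w_K|h_z|^{2K}/\|v_i\|^2$. For the maximizer in (6), this is at least $1/(8r(K+1))$.

So Fact 7 lets us project onto the event that some register has $a=K$, using $b^{O(1)}\sqrt r$ reflections. We then measure, and output the label in one such register.

Before the projection, the probability that any pair $(z,K)$ with $|h_z|^2<1-b^{-2}$ appears is at most
$$|Z|e^{-b^2}\le r^3e^{-b^2}\le e^{3b-b^2}.$$
After the projection it is still $o(1)$ as $b\to\infty$. The algorithm uses $e^{O(b)}$ approximate operations, each with error $e^{-b^2}$, so their total error is also $o(1)$. ∎

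We now combine the two algorithms. Nested lists supply the candidates, and Lemma 15 selects a nearly best one.

**Theorem 16.** *Let $b\le\ln N$ be a sufficiently large integer, and let $k$ be as in Theorem 3. Then $b^{O(1)}\sqrt N\,\pi_k(b)^{-1/4}$ queries to $\mathcal O_\psi$ suffice to score $b$.*

*Proof.* Write $\pi_j=\pi_j(b)$. Set $r=b^8\pi_k^{-1/2}$ and $T=\sqrt{rN}$, so that
$$b^8\le r\le b^8e^{b/2}\le e^b\le N.$$
Let $J$ be the largest integer with $b^{2^{J+2}}\le r$. Then $2^J\le b$ and $J\le k$. Put $k_0=\max\{0,k-J-6\}$, so that $k-6\le k_0+J\le k$. Since $\pi_i/\pi_{i-1}\le b$,
$$1/\pi_{k_0+j}\le b^{J+6-j}/\pi_k=r^2b^{J-j-10}\qquad(0\le j\le J).\tag{10}$$
Let $M=\min\{N,\lceil b^2/\pi_{k_0}\rceil\}$. By (10), $M\le r^3$.

*The candidates.* If $k_0=0$, take $Z=[M]$, $y_z=x_z$, and $\beta=1$. Otherwise, the definitions of $k$ and $J$ give
$$N^{2^{-k_0}}\ge b^{2^{J+6}}>r^8.$$
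Hence $\delta=(r/N)^{2^{-k_0}}\le r^{-7}$ and $\tau_{k_0}\ge r^8\ge M$. Apply Lemma 13 with $k_0$ rounds, and let $Z$ consist of the $M$ smallest labels in $Z_{k_0}$. In both cases, $(y_z)_{z\in Z}$ are independent $\mathrm{Gamma}(k_0+1)$ variables.

Let $Y=\max_{z\in Z}y_z$. We claim that
$$\mathbb EY\ge b+\tfrac12,\qquad \mathbb EY^2=O(b^2),\qquad \Pr\big[Y\notin[b/2,10b]\big]=O(e^{-b}).\tag{11}$$
For the upper tail, Fact 5 and $M\le2b^2e^b$ give $\Pr[Y>u]\le e^{2b-u/2}$. For the lower bounds there are two cases.

- If $M<N$, then $M\ge b^2/\pi_{k_0}$. Each $y_z$ exceeds $b+1$ with probability at least $\pi_{k_0}/e$, so $\Pr[Y\le b+1]\le e^{-b^2/e}$.
- If $M=N$, then $\mathbb EY\ge\ln N+\frac12$ and $\Pr[Y<b/2]\le\exp(-Ne^{-b/2})$.

This proves (11). Next, for $0\le j\le J$, Fact 5 and (10) give
$$\mathbb E\sum_{z\in Z}y_z^j=Mb^j\,\frac{\pi_{k_0}}{\pi_{k_0+j}}\le2r^2b^{J-8}.$$
By Markov's inequality, Fact 5, and (11), the following all hold except with probability $O(b^{-4})$:

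- there is no abort, and $\beta\le1+b^{-2}$;
- $N/2\le R\le2N$ and $b/2\le Y\le10b$;
- $\sum_{z\in Z}y_z^j\le2r^2b^{J-3}$ for every $0\le j\le J$.

Assume that they hold.

*The selection.* The value $p^*=\max_{z\in Z}|\psi_z|^2$ lies in $[b/(8N),20b/N]$. With $K=b^4$, consider the guesses
$$q=(20b/N)(1-1/K)^i,\qquad 0\le i\le6K.$$
Each is $\Theta(b/N)$, and each satisfies $r\le q^{-2/3}$ because $N\ge e^b$. One guess satisfies $(1-1/K)q\le p^*\le q$. For that guess, $|h_z|^2\le\beta y_z/Y\le4y_z/b$. Since $4^J\le b^2$,
$$\sum_{z\in Z}|h_z|^{2j}\le(4/b)^j\cdot2r^2b^{J-3}\le r^2b^{J-j}\qquad(0\le j\le J).$$
So (6) holds.

Run Lemma 15 $b$ times for every guess. Estimate $|\psi_z|$ for each resulting label, with error $b^{-2}/\sqrt N$ and failure probability $e^{-b}$. Output the label with the largest estimate. The total cost is $b^{O(1)}\sqrt{rN}$, as required.

Except with overall probability $O(b^{-4})$, the output has $x_z\ge(1-O(b^{-2}))Y$. By (11) and Cauchy–Schwarz, the score is at least
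$$\big(1-O(b^{-2})\big)\big(b+\tfrac12-O(1/b)\big)\ge b.\qquad∎$$

## 5 Haar-Random Unitaries

Let $U$ be Haar-random, with $U|1\rangle=|\psi\rangle$. Conjugating the swap of $|1\rangle$ and $|\bot\rangle$ by $U\oplus1$ implements $\mathcal O_\psi$ with two controlled queries. So the algorithms of Section 4 also work with $U$.

For the other direction, we follow [Kre21] in building some unitary with first column $\psi$ and randomizing its other columns. The new step is to let one coordinate of $\mathbb C^N$ serve as $|\bot\rangle$. This makes the simulation exact, at the price of one dimension.

**Lemma 17.** *Suppose $T$ queries to a Haar-random unitary in dimension $N$ achieve score $b$. Then $2T$ queries to the canonical oracle in dimension $N-1$ achieve score at least $(1-1/N)^2b$.*

*Proof.* We are given $\mathcal O_{\psi'}$ for a Haar-random $\psi'\in\mathbb C^{N-1}$. Choose $j\in[N]$ uniformly. Identify $|\bot\rangle$ with $|j\rangle$, and the other basis states with $[N]\setminus\{j\}$. Independently, sample $c$ from the law of one coordinate of a Haar-random vector in $\mathbb C^N$. Then
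$$|\psi\rangle=c|j\rangle+\sqrt{1-|c|^2}\,|\psi'\rangle$$
is Haar-random and independent of $j$.

Two controlled queries implement $e^{i\vartheta\mathcal O_{\psi'}}$ exactly: compute the eigenvalue of $\mathcal O_{\psi'}$ into a qubit, apply a phase, and uncompute. The same holds for its inverse and controlled versions. This unitary maps $|j\rangle$ to $\cos\vartheta|j\rangle+i\sin\vartheta|\psi'\rangle$. Taking $\cos\vartheta=|c|$, and composing with known phases and a known permutation, gives a unitary $V$ on $\mathbb C^N$ with $V|1\rangle=|\psi\rangle$.

Let $W$ be Haar-random among the unitaries that fix $|1\rangle$. Then $U=VW$ is Haar-random and independent of $j$. Run the given algorithm on $U$, and return its output $z$ unless $z=j$, in which case return anything.

The pair $(z,\psi)$ is independent of $j$, and $|\psi_z'|\ge|\psi_z|$ when $z\ne j$. The new score is thus at least $(N-1)(1-1/N)\,b/N$. ∎

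It follows that **Theorem 11 holds for Haar-random unitaries, and so does Theorem 12 for algorithms that score at least $b$**, provided $1\le T\le N/3$. Indeed, replacing $(N,T)$ by $(N-1,2T)$ changes $r$ and each $\tau_j$ by at most an absolute constant factor. In Theorem 11, the factor $(1-1/N)^2$ is absorbed because $r\ge1/N$. In Theorem 12, it reduces the score by less than $1$, since $b\le\ln N+1$.

## 6 The Full Trade-off

We now prove the results of Section 1.1, for either oracle. An algorithm without queries scores $1$, and all the claimed lower bounds are $O(N^{3/4})$. So in proving the lower bounds we may assume $1\le T\le N/3$.

We first record a consequence of Theorem 11. For every integer $j\ge1$,
$$\text{a score of at least } j+1 \text{ requires } \tau_j=\Omega(j^{-3}).\tag{12}$$
For $j=1$ this follows from $\tau_1=T\ge1$. For $j\ge2$, apply Theorem 11 with $k=j-1$ and use $r\le\tau_j$.

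*Proof of Theorem 2.* Suppose $T$ queries score $k+1+\varepsilon$. By (12), $\tau_k=\Omega_k(1)$. By (1), this means $T=\Omega_k(N^{\alpha_k})$ and $r=O_k(\tau_{k+1}^2)$. Theorem 11 then gives $\varepsilon=O_k(\tau_{k+1}^2)$. Using (1) again,
$$T=\Omega_k\big(\varepsilon^{(1-\alpha_{k+1})/2}N^{\alpha_{k+1}}\big).$$

For the upper bound, take $C\ge 1$ and $c$ from Theorem 14. If $\varepsilon\le c$, choose the least $T$ with $\tau_k\ge Ck^2$ and $\tau_{k+1}^2\ge\varepsilon/c$. By (1), this $T$ has the claimed order, and $\tau_{k+1}\le1$ for large $N$. So Theorem 14 applies. If $\varepsilon>c$, use the case just proved with parameters $(k+1,0)$. It scores $k+2$ with $O_k(N^{\alpha_{k+1}})$ queries. ∎

*Proof of Theorem 3.* Suppose $T$ queries score $b$. Since $k\le b-1$, (12) gives $1+\tau_k^2=O(b^6\tau_k^2)$. Theorem 12 then gives $\tau_k^2=\Omega(b^{-10}/\pi_k(b))$. By (1),
$$T\ge b^{-O(1)}N^{\alpha_k}\pi_k(b)^{-(1-\alpha_k)/2}\ge b^{-O(1)}N^{\alpha_k}\pi_k(b)^{-1/4}.$$

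For the upper bound, Theorem 2 handles bounded $b$, so assume that $b$ is large. Let $\kappa=\lfloor\log_2\log_bN\rfloor$.

If $\kappa\ge b+3$, then $k=b-1$. Choose $T$ with $\tau_k=Ck^2$. By (1) and (2),
$$T\le b^4N^{\alpha_k}\le N^{2^{-k-2}}N^{\alpha_k}\le N^{\alpha_{k+1}}.$$
Hence $\tau_{k+1}\le1$, and Theorem 14 scores $b$ with $b^{O(1)}N^{\alpha_k}$ queries.

If $\kappa\le b+2$, then $k\ge\kappa-3$. So (2) gives $N^{1/2-\alpha_k}\le N^{2^{-k}}\le b^{16}$, and Theorem 16 gives the claimed bound. ∎

*Proof of Corollary 4.* The first row follows from Theorem 2.

In Theorem 3 we always have $k=O(\log\log N)$. If $b\to\infty$, then also $k\to\infty$, so $Q(b)=N^{1/2+o(1)}e^{b/4}$. Together with Fact 5, this gives the last two rows.

For the second row, fix $0<\xi<1$. If $b=\lfloor(1-\xi)\log_2\ln N\rfloor$, then $k=b-1$ and $\pi_k(b)=\Theta(b^{-1/2})$. By (2),
$$Q(b)\le b^{O(1)}\sqrt N\exp\big(-(\ln N)^\xi\big)=o(\sqrt N).$$
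If $b=\lceil(1+\xi)\log_2\ln N\rceil$, then $k=\kappa\le b/(1+\xi)$. So $\pi_k(b)=e^{-\Omega_\xi(b)}$ and $N^{\alpha_k}\ge\sqrt N/b^2$, which gives $Q(b)=\omega(\sqrt N)$. ∎

## 7 Discussion

Theorem 3 leaves a factor polynomial in $b$, which we have not tried to optimize. It also stops at $\lfloor\ln N\rfloor$, within an additive constant of the maximum possible score.

Our model allows the queries of [Kre21], which do not include the complex conjugate of the oracle. The proof of Lemma 10(c) uses this restriction. Without it, the cross terms in $|g|^2$ could matter: on the span of $|0,0\rangle$ and $|1,1\rangle$, the compression of $|g|^2$ has top eigenvalue $2+\sqrt2>3$. This suggests that conjugate queries raise the heights of the steps in Theorem 2, but we have not proved it.

For Fourier sampling circuits, [BEM26] shows that fixed scores strictly between $3$ and $5$ take $\Theta(N^{1/3})$ queries. Our lower bounds do not carry over to that oracle, because its independent variables are the values of a function, while the score depends on its Fourier coefficients. We do not know whether the same exponents $\alpha_k$ govern higher scores there.
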